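\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of existence and uniqueness\\
for reflected BSDEs with regulated trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klimsiak, Rzymowski and S\l omi\'nski proved that a reflected backward
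stochastic differential equation with an optional barrier, a monotone
generator and $L^p$-data, $p\ge1$, has a unique solution. We give a short
proof of their theorem. It starts from the Snell envelope and Tanaka's
formula, uses no earlier result on backward equations, and treats the cases
$p=1$ and $p>1$ together.
\end{abstract}
{\em MSC subject classifications:} primary 60H10; secondary 60G40.
\medskip\\
{\em Keywords:} Reflected BSDE, optional barrier, monotone generator,
Snell envelope, Tanaka's formula.

\section{Introduction}

This paper concerns reflected backward stochastic differential equations
(RBSDEs) whose barrier has no path regularity. Its aim is a short proof of the
existence and uniqueness theorem of Klimsiak, Rzymowski and S\l omi\'nski
\cite[Theorem 3.16]{KRS}.

Fix $T>0$ and a $d$-dimensional Brownian motion $B$ with augmented natural
filtration $(\FF_t)$. The data are an optional barrier $L$, an
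$\FF_T$-measurable terminal value $\xi\ge L_T$, a generator $f$ and a process
$V$ of finite variation. One looks for a process $Y\ge L$, an integrand $Z$
and an increasing process $K$ such that
\begin{equation}\label{eq:bsde}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds+V_T-V_t+K_T-K_t-\int_t^TZ_s\,dB_s,
\quad t\in[0,T],
\end{equation}
and such that the minimality condition
\begin{equation}\label{eq:min}
\int_0^T\Big(Y_{s-}-\limsup_{u\uparrow s}L_u\Big)\,dK^*_s
+\sum_{s<T}(Y_s-L_s)\Delta^+K_s=0
\end{equation}
holds. Here $\Delta^+K_s=K_{s+}-K_s$, and $K^*$ is what remains of $K$ when
these right jumps are removed. The theorem (Theorem \ref{th:main} below) solves
this problem for $L^p$-data, $p\ge1$, when $f$ is Lipschitz in $z$ and
continuous and monotone in $y$, with arbitrary growth in $y$. The solution is
the value of a stopping problem:
\begin{equation}\label{eq:stop}
Y_t=\esssup_{t\le\tau\le T}E\Big(\int_t^\tau f(s,Y_s,Z_s)\,ds+V_\tau-V_t
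+L^\xi_\tau\,\Big|\,\FF_t\Big),
\end{equation}
where $\tau$ runs over stopping times, $L^\xi_t=L_t$ for $t<T$, and
$L^\xi_T=\xi$.

RBSDEs were introduced in \cite{EKPPQ} for continuous barriers, and
right-continuity of the barrier was dropped in \cite{GIOOQ}. The proof in
\cite{KRS} first treats generators bounded from below, by a reduction to the
theory for c\`adl\`ag barriers from \cite{Kl}. It then removes the bound by
means of comparison results for $Y$ and $dK$ and a convergence lemma for $Z$.
Later papers contain the parts of a more direct route. Lipschitz generators
with $L^2$-data are treated in \cite{GIOQ}, starting from the Snell envelope.
Monotone generators independent of $z$, with $L^1$-data, are treated in
\cite{KR1}, with the help of \cite{GIOQ} and of the theory of nonreflected
monotone equations. Both papers allow general filtrations. In \cite{KRS2},
which deals with two barriers and builds on \cite{KRS}, dependence on $z$ is
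added by a fixed point argument for $p>1$ and by a separate iteration for $p=1$.

We keep the order of this route, passing from $f(t)$ to $f(t,y)$ to
$f(t,y,z)$, and simplify each stage.
\begin{enumerate}
\item We obtain (\ref{eq:min}) from the pathwise identity
\begin{equation}\label{eq:sk}
\inf_{t\le u\le T}\big(Y_u-L^\xi_u+K_u-K_t\big)=0,\quad t\in[0,T].
\end{equation}
For a Snell envelope, (\ref{eq:sk}) follows by computing one expectation. This
replaces the results of \cite{EK} on approximately optimal stopping times and
on the jumps of $K$, which are used in \cite{GIOQ,KRS}. Moreover,
(\ref{eq:sk}) is plainly preserved under uniform limits.
\item The estimates for $Y$, $Z$ and $K$ all come from Tanaka's formula and one
lemma on submartingales. They show that the solutions for a single sequence of
Lipschitz approximations of $f(t,y)$ converge uniformly in probability. We
need no monotone limit theorem, no auxiliary nonreflected equation and no It\^o
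formula for $|x|^p$.
\item Dependence on $z$ is added by one contraction on the whole of $[0,T]$,
the same for $p=1$ and for $p>1$.
\end{enumerate}

The underlying ideas have been used elsewhere. Identity (\ref{eq:sk}) is
Skorokhod's formula, which appears for continuous barriers in \cite{EKPPQ} as a
consequence of minimality. It is also the pathwise duality for optimal stopping
of \cite{DK,HK,Ro}. Using monotonicity through $L^1$-estimates goes back to
Brezis and Strauss \cite{BS}, and Tanaka's formula serves this purpose in
\cite{KR1,KRS2}. Controlling $Z$ and $K$ by $Y$ through a supermartingale
inequality is the approach of \cite{BPTZ}. That differences of Picard iterates
gain integrability when $p=1$ was observed in \cite{BDHPS}.

The proof occupies Section \ref{sec:rbsde}. Two lemmas of stochastic calculus
are proved in the Appendix. The penalization scheme of \cite[Section 4]{KRS} is
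a separate result, which we neither use nor reprove.

\section{Preliminaries}

All processes, including $f(\cdot,y,z)$ for fixed $(y,z)\in\R\times\R^d$, are
progressively measurable. We write $\Gamma$ for the set of stopping times with
values in $[0,T]$, and $\Gamma_\sigma=\{\tau\in\Gamma:\tau\ge\sigma\}$. A
process $Y$ is of class (D) if $\{Y_\tau:\tau\in\Gamma\}$ is uniformly
integrable. For $q>0$ let $\|\eta\|_q=(E|\eta|^q)^{1/q}$. The letter $c$
denotes constants that depend only on the exponents involved.

Let $\cS$ be the space of processes with regulated trajectories, that is, with
finite one-sided limits everywhere. Such processes are optional. We put
$Y_{T+}=Y_T$. Let $\cH$ be the space of $\R^d$-valued $Z$ with
$\int_0^T|Z_s|^2ds<\infty$ a.s. The subspaces $\cS^q$ and $\cH^q$ are defined
by finiteness of
\[
\|Y\|_{\cS^q}=\Big\|\sup_{t\le T}|Y_t|\Big\|_q,\qquad
\|Z\|_{\cH^q}=\Big\|\Big(\int_0^T|Z_s|^2\,ds\Big)^{1/2}\Big\|_q .
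\]
Every local martingale is continuous and has the form $M_0+\int Z\,dB$ with
$Z\in\cH$. To treat all $p\ge1$ at once we set
\[
\cD^p=\cS^p,\quad I_p=\{p\}\quad(p>1),\qquad
\cD^1=\{Y\in\cS:Y\text{ is of class (D)}\},\quad I_1=(0,1),
\]
and $\cZ^p=\bigcap_{q\in I_p}\cH^q$. In this notation Doob's inequalities read
\begin{equation}\label{eq:doob}
\|E(\eta|\FF_\cdot)\|_{\cS^q}\le c\|\eta\|_p,\quad p\ge1,\ q\in I_p.
\end{equation}

Let $\cV$ be the space of finite variation processes starting at $0$, not
necessarily right-continuous, and $\cV^+$ the set of its increasing elements.
For $R\in\cV$ the variation process is denoted by $|R|$, and $R\in\cV^p$ means
that $|R|_T\in L^p$. We write $dR\ge dR'$ if $R-R'\in\cV^+$. The process
$R^*_t=R_t-\sum_{s<t}\Delta^+R_s$ is c\`adl\`ag. For $D\in\cS$, the part of $R$
accumulated while $D$ is positive is
\[
R[D]_t=\int_{(0,t]}\one_{\{D_{s-}>0\}}\,dR^*_s
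+\sum_{s<t}\one_{\{D_s>0\}}\Delta^+R_s .
\]
It is linear in $R$, is increasing if $R$ is, and satisfies
$d|R|\ge\pm dR[D]$.

By a {\em local submartingale} we mean a process $U=U_0+A+\int H\,dB$ with
$A\in\cV^+$ and $H\in\cH$. We call $A$ its {\em increasing part} and $H$ its
{\em integrand}.

The hypotheses are those of \cite{KRS}. They are required a.s., for all values
of the variables.
\begin{enumerate}
\item[(H1)] $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$ for a constant
$\lambda\ge0$.
\item[(H2)] $(y-y')(f(t,y,z)-f(t,y',z))\le\mu(y-y')^2$ for a constant
$\mu\in\R$.
\item[(H3)] $\xi$, $|V|_T$ and $\int_0^T|f(s,0,0)|\,ds$ belong to $L^p$.
\item[(H4)] $f$ is continuous in $y$.
\item[(H5)] $\int_0^T|f(s,y,0)|\,ds<\infty$.
\item[(H6)] Some $X\in\cS^p$ is the sum of a local martingale and a process
$C\in\cV^p$, and satisfies $X\ge L$ and $\int_0^Tf^-(s,X_s,0)\,ds\in L^p$.
\item[(H6*)] Condition (H6) holds with $p=1$ and with $\cD^1$ in place of
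$\cS^p$.
\item[(Z)] $|f(t,y,z)-f(t,y,0)|\le\gamma(g_t+|y|+|z|)^\alpha$, where
$\gamma\ge0$, $\alpha\in[0,1)$, $g\ge0$ and $E\int_0^Tg_s\,ds<\infty$.
\end{enumerate}
The integrability of $g$ is tacit in \cite{KRS} (see the proof of Remark 3.5
there) and explicit in \cite{BDHPS,KR2}.

Apart from textbook stochastic calculus, we use only the existence of the Snell
envelope and its Mertens decomposition.

\begin{theorem}[\cite{Me}; see {\cite[Appendix I]{DM}}]\label{th:snell}
Let $G\ge0$ be an optional process of class {\rm(D)}. There are a martingale
$M$ on $[0,T]$ and $K\in\cV^+\cap\cV^1$ such that $S=M-K$ satisfies $S\ge G$
and
\[
S_\sigma=\esssup_{\tau\in\Gamma_\sigma}E(G_\tau|\FF_\sigma),\qquad
ES_\sigma=\sup_{\tau\in\Gamma_\sigma}EG_\tau,\qquad\sigma\in\Gamma.
\]
\end{theorem}

Since $G\le M$, the theorem and (\ref{eq:doob}) show that
$\cD^p\subset\cS^q$ for $q\in I_p$, also when $p=1$.

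\begin{remark}\label{rem:snell}
The conclusion holds for every optional $G$ with $G^+$ of class (D) and
$G_T\in L^1$. Indeed, let $m=E(G_T|\FF_\cdot)$. Applying the theorem to
$(G-m)^+$ and adding $m$ gives the conclusion for $G\vee m$. The suprema for
$G\vee m$ and for $G$ agree, since $\tau$ may be replaced by $T$ on
$\{G_\tau<m_\tau\}$.
\end{remark}

\section{Reflected BSDEs}\label{sec:rbsde}

Throughout this section $p\ge1$, $L$ is optional and $\xi\ge L_T$. We also
assume the parts of (H3) and of (H6) or (H6*) that do not involve $f$. Thus
$\xi\in L^p$, $V\in\cV^p$ and $L\le X\in\cD^p$, where $X$ has finite variation
part $C\in\cV^p$. Put
\[
N_t=E\big(|\xi|+|V|_T+|X_T|+|C|_T\,\big|\,\FF_t\big).
\]
This is a continuous martingale in $\cD^p$. Lemma \ref{lem:sub}(ii), applied to
$X+|C|$, gives $L\le X\le N$.

\begin{definition}
A solution of RBSDE$(\xi,f+dV,L)$ is a triple
$(Y,Z,K)\in\cS\times\cH\times\cV^+$ with $Y\ge L$ and
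$\int_0^T|f(s,Y_s,Z_s)|\,ds<\infty$ that satisfies (\ref{eq:bsde}) and
(\ref{eq:min}). As $\xi$, $V$ and $L$ are fixed, we also call it a
{\em solution for $f$}.
\end{definition}

Both terms of (\ref{eq:min}) have nonnegative integrands. Hence every solution
satisfies
\begin{equation}\label{eq:flat}
K[Y-\Xi]=0\quad\text{whenever }\Xi\in\cS\text{ and }\Xi\ge L.
\end{equation}

\begin{remark}\label{rem:mu}
We may take $\mu=0$ in (H2). To see this, multiply $Y_t,Z_t,L_t,X_t$ by
$e^{\mu t}$ and $\xi$ by $e^{\mu T}$, and replace $R=V,K$ by
$\int_0^te^{\mu s}dR^*_s+\sum_{s<t}e^{\mu s}\Delta^+R_s$. By integration by
parts, solutions correspond bijectively to solutions with the new data and the
generator $e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y$, which is nonincreasing
in $y$. The hypotheses and the integrability assertions below are unaffected,
because $\int_0^T|\Xi_s|\,ds\in L^p$ for every $\Xi\in\cD^p$.
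\end{remark}

We begin with a stability estimate and an a priori bound.

\begin{proposition}\label{prop:stab}
Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions for $f$ and $f'$. Put $D=Y-Y'$ and
$H=Z-Z'$. Suppose that
\[
\sgn(D_s)\big(f(s,Y_s,Z_s)-f'(s,Y'_s,Z'_s)\big)\le\delta_s,
\]
where $\delta\ge0$ and $\int_0^T\delta_s\,ds<\infty$. Let $\sigma\in\Gamma$,
$\tau\in\Gamma_\sigma$ and $J=[\sigma,\tau]$. Then for every $q>0$,
\begin{equation}\label{eq:stab1}
\|\one_JH\|_{\cH^q}\le c\Big(\|\one_JD\|_{\cS^q}
+\Big\|\int_\sigma^\tau\delta_s\,ds\Big\|_q\Big).
\end{equation}
If $D$ is of class {\rm(D)}, then for $r\ge1$ and $q\in I_r$,
\begin{equation}\label{eq:stab2}
\|\one_JD\|_{\cS^q}+\|\one_JH\|_{\cH^q}
\le c\,\Big\||D_\tau|+\int_\sigma^\tau\delta_s\,ds\Big\|_r .
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{eq:flat}), $K[D]=0$. So the finite variation part $R$ of $D$ satisfies
$dR[D]\ge-\one_{\{D>0\}}\delta\,dt$. Apply Lemma \ref{lem:tanaka} to $D$ and,
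symmetrically, to $-D$. Adding, we find that
\[
U_t=|D_t|+\int_0^t\delta_s\,ds
\]
is a local submartingale with integrand $\sgn(D)H$, whose norm is $|H|$ a.e.
Now apply Lemma \ref{lem:sub} to $U_{\cdot\wedge\tau}-U_{\cdot\wedge\sigma}$.
Part (i) gives (\ref{eq:stab1}). If $D$ is of class (D) and
$\eta=|D_\tau|+\int_\sigma^\tau\delta_s\,ds$ is in $L^r$, part (ii) gives
$|D_t|\le E(\eta|\FF_t)$ for $t\in J$. Then (\ref{eq:stab2}) follows from
(\ref{eq:doob}) and (\ref{eq:stab1}).
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $f=f(t,y)$ be nonincreasing in $y$ with $f(t,0)=0$, and let $(Y,Z,K)$ be a
solution for $f$ with $Y\in\cD^1$. Then $|Y_t|\le2N_t$ for all $t$, so
$Y\in\cD^p$. If moreover $\int_0^Tf^-(s,X_s)\,ds\in L^p$, then $Z\in\cZ^p$ and
$K_T+\int_0^T|f(s,Y_s)|\,ds\in L^p$.
\end{proposition}
\begin{proof}
Put $F^\pm_t=\int_0^tf^\pm(s,Y_s)\,ds$, so that
\[
Y=Y_0-F^++F^--V-K+\int Z\,dB .
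\]
The process $F^+$ grows only where $Y<0$, and $F^-$ only where $Y>0$. By
(\ref{eq:flat}), $K[Y-N]=K[Y-X]=0$. Lemma \ref{lem:tanaka}, applied to $-Y$,
$Y-N$ and $Y-X$, therefore gives the first three rows of the following table.
The fourth is read off the equation.
\[
\begin{array}{l|l}
\text{local submartingale}&\text{its increasing part is at least}\\ \hline
U^1=Y^-+|V|&F^+\\
U^2=(Y-N)^++|V|&0\\
U^3=(Y-X)^++|V|+|C|+F^+&F^-[Y-X]\\
U^4=-Y+|V|+F^-&K
\end{array}
\]
The processes $U^1$ and $U^2$ are of class (D), with terminal values at most
$N_T$. By Lemma \ref{lem:sub}(ii) both are at most $N$. Hence $-N\le Y\le2N$.

We now use the last assertion of Lemma \ref{lem:sub} three times. Since
$U^1\in\cD^p$, we get $F^+_T\in L^p$. Thus $U^3\in\cD^p$, and by monotonicity
of $f$,
\[
F^-_T\le F^-[Y-X]_T+\int_0^Tf^-(s,X_s)\,ds\in L^p .
\]
Thus $U^4\in\cD^p$. Its integrand is $-Z$, so $K_T\in L^p$ and $Z\in\cZ^p$.
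\end{proof}

We turn to the construction of solutions.

\begin{lemma}\label{lem:sk}
If $Y\in\cS$ and $K\in\cV^+$ satisfy {\rm(\ref{eq:sk})}, then $Y\ge L$ and
{\rm(\ref{eq:min})} holds.
\end{lemma}
\begin{proof}
Fix a path. Taking $u=t$ in (\ref{eq:sk}) gives $Y\ge L^\xi\ge L$. The terms of
(\ref{eq:sk}) with $u>t$ are therefore at least $\Delta^+K_t$. So
$\Delta^+K_t>0$ forces $Y_t=L_t$, and the sum in (\ref{eq:min}) vanishes.

Suppose that $Y_{t-}>\limsup_{u\uparrow t}L_u$. Then $Y-L\ge\varepsilon$ on
$[s,t)$ for some $\varepsilon>0$ and some rational $s<t$. At time $s$,
(\ref{eq:sk}) gives $\min(\varepsilon,K_t-K_s)\le0$. Thus $t$ lies in the
interval $\{u>s:K_u=K_s\}$. These countably many intervals are $dK^*$-null, so
the integral in (\ref{eq:min}) vanishes too.
\end{proof}

\begin{proposition}\label{prop:lin}
Let $f(t,y,z)=h_t$, where $E\int_0^T|h_s|\,ds<\infty$. There is a solution
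$(Y^h,Z^h,K^h)$ for $f$ with $Y^h\in\cD^1$ that satisfies {\rm(\ref{eq:stop})}
and {\rm(\ref{eq:sk})}.
\end{proposition}
\begin{proof}
Let $S=M-K$ be given by Remark \ref{rem:snell} for
$G_t=L^\xi_t+\int_0^th_s\,ds+V_t$. Write $M=M_0+\int Z\,dB$ and put
$Y_t=S_t-\int_0^th_s\,ds-V_t$. Then $Y\in\cD^1$, and (\ref{eq:bsde}) and
(\ref{eq:stop}) hold. By Lemma \ref{lem:sk} it remains to prove (\ref{eq:sk}).

Denote the infimum in (\ref{eq:sk}) by $\varphi_t$. For $\sigma\in\Gamma$ and
$\tau\in\Gamma_\sigma$,
\[
0\le\varphi_\sigma\le S_\tau-G_\tau+K_\tau-K_\sigma=M_\tau-K_\sigma-G_\tau .
\]
The right-hand side has expectation $ES_\sigma-EG_\tau$, which can be made
arbitrarily small. Hence $\varphi_\sigma=0$ a.s. The right jumps of $K$ are
exhausted by a sequence of stopping times. So, almost surely, $\varphi$
vanishes at all these jumps, at all rational times and at $T$. At any other
time $t$ the path of $K$ is right-continuous, and
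$\varphi_t\le\varphi_s+K_s-K_t\to0$ as $s\downarrow t$ through the rationals.
\end{proof}

\begin{proposition}\label{prop:mon}
Let $f=f(t,y)$ be continuous and nonincreasing in $y$. Assume {\rm(H3)},
{\rm(H5)} and $\int_0^Tf^-(s,X_s)\,ds\in L^p$. Then there is exactly one
solution for $f$ with $Y\in\cD^1$. It satisfies $Y\in\cD^p$, $Z\in\cZ^p$ and
$K_T+\int_0^T|f(s,Y_s)|\,ds\in L^p$.
\end{proposition}
\begin{proof}
Uniqueness follows from (\ref{eq:stab2}) with $\delta=0$ and $J=[0,T]$, since
$(Y,Z)$ determines $K$. Moving $\int f(s,0)\,ds$ into $V$, and redefining $N$
accordingly, we may assume that $f(t,0)=0$. By Proposition \ref{prop:apriori}
it is then enough to find a solution with $Y\in\cD^1$.

{\em Step 1. Approximation.} Let $f_n(t,\cdot)$ be the piecewise linear
function that agrees with $(-n)\vee f(t,\cdot)\wedge n$ at the nodes $k/n$,
$k\in\mathbb Z$. It is bounded by $n$, is $2n^2$-Lipschitz and nonincreasing,
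and vanishes at $0$. Give the space of $dt\otimes P$-essentially bounded
processes the complete norm $\|h\|=\esssup_{t,\omega}e^{\beta t}|h_t|$, where
$\beta=4n^2$. By (\ref{eq:stop}),
\[
|Y^h_t-Y^{h'}_t|\le E\Big(\int_t^T|h_s-h'_s|\,ds\,\Big|\,\FF_t\Big)
\le\beta^{-1}e^{-\beta t}\|h-h'\| .
\]
So $h\mapsto f_n(\cdot,Y^h)$ is a contraction. Its fixed point gives a solution
$(Y^n,Z^n,K^n)$ for $f_n$ that satisfies (\ref{eq:sk}). By Proposition
\ref{prop:apriori}, $|Y^n_t|\le2N_t$.

For a fixed path choose an integer $k\ge2\max_tN_t$. On $[-k,k]$ the functions
$f_n(t,\cdot)$ converge uniformly to $f(t,\cdot)$. They are bounded there in
absolute value by $f(t,-k)-f(t,k)$, which is integrable in $t$ by (H5). By
dominated convergence,
\begin{equation}\label{eq:err}
\int_0^T\delta^n_s\,ds\to0\quad\text{a.s.},\qquad\text{where }
\delta^n_s=|f_n(s,Y^n_s)-f(s,Y^n_s)| .
\end{equation}

{\em Step 2. Passage to the limit.} Since $f$ is nonincreasing, Proposition
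\ref{prop:stab} applies to the $n$-th and $m$-th solutions with
$\delta=\delta^n+\delta^m$. Put
\[
\theta=\int_0^T\delta_s\,ds,\qquad
\tau=\inf\Big\{t:\int_0^t\delta_s\,ds\ge1\Big\}\wedge T .
\]
Then $|Y^n_\tau-Y^m_\tau|\le4N_\tau\one_{\{\tau<T\}}$ and
$\{\tau<T\}\subset\{\theta\ge1\}$. By (\ref{eq:stab2}) with $r=1$ and optional
stopping,
\[
\|\one_{[0,\tau]}(Y^n-Y^m)\|_{\cS^{1/2}}
+\|\one_{[0,\tau]}(Z^n-Z^m)\|_{\cH^{1/2}}
\le cE\big(4N_T\one_{\{\theta\ge1\}}+\theta\wedge1\big).
\]
By (\ref{eq:err}), the right-hand side and $P(\tau<T)$ tend to $0$ as
$n,m\to\infty$. Hence $\sup_t|Y^n_t-Y^m_t|$ and $\int_0^T|Z^n_s-Z^m_s|^2ds$
tend to $0$ in probability.

Consequently there are $Y\in\cS$ and $Z\in\cH$ such that, along a subsequence,
$Y^n\to Y$ and $\int Z^n\,dB\to\int Z\,dB$ uniformly on $[0,T]$, a.s. By
(\ref{eq:err}), the continuity of $f$ and the domination used above,
$\int_0^T|f_n(s,Y^n_s)-f(s,Y_s)|\,ds\to0$ a.s. The equation now shows that
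$K^n$ converges uniformly to some $K\in\cV^+$. Both (\ref{eq:bsde}) and
(\ref{eq:sk}) pass to the limit, so $(Y,Z,K)$ is a solution by Lemma
\ref{lem:sk}. Finally, $|Y_t|\le2N_t$ gives $Y\in\cD^1$.
\end{proof}

\begin{theorem}\label{th:main}
Assume {\rm(H1)--(H6)} if $p>1$, and {\rm(H1)--(H5), (H6*), (Z)} if $p=1$. Then
{\rm RBSDE}$(\xi,f+dV,L)$ has a solution $(Y,Z,K)$ with $K\in\cS^p$ and
$\int_0^T|f(s,Y_s,Z_s)|\,ds\in L^p$ that satisfies {\rm(\ref{eq:stop})} and has
the following properties.
\begin{enumerate}
\item[\rm(i)] If $p>1$, then $Y\in\cS^p$ and $Z\in\cH^p$. No other solution has
its first component in $\bigcup_{p'>1}\cS^{p'}$.
\item[\rm(ii)] If $p=1$, then $Y$ is of class {\rm(D)}, and $Y\in\cS^q$,
$Z\in\cH^q$ for all $q\in(0,1)$. No other solution has its first component of
class {\rm(D)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Formula (\ref{eq:stop}) follows from the other assertions. Indeed, for
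$h=f(\cdot,Y,Z)$, estimate (\ref{eq:stab2}) with $\delta=0$ gives $Y=Y^h$. To
prove the other assertions we take $\mu=0$ (Remark \ref{rem:mu}).

{\em Step 1. Freezing $z$.} Let $r=p$ if $p>1$. If $p=1$, fix $r>1$ with
$\alpha r<1$. In both cases $\cH^r\subset\cZ^p$ and
\begin{equation}\label{eq:gain}
\int_0^T|f(s,\Xi_s,\zeta_s)-f(s,\Xi_s,0)|\,ds\in L^r,
\qquad\Xi\in\cD^p,\ \zeta\in\cZ^p .
\end{equation}
For $p>1$ this follows from (H1). For $p=1$, by (Z) and H\"older's inequality,
the integral is at most
$\gamma T^{1-\alpha}\big(\int_0^T(g_s+|\Xi_s|+|\zeta_s|)\,ds\big)^\alpha$, and
the last integral has moments of all orders less than $1$.

By (H1), and by (\ref{eq:gain}) with $\Xi=0$ and $\Xi=X$, Proposition
\ref{prop:mon} applies to the generator $f(t,y,\zeta_t)$ for each
$\zeta\in\cZ^p$. Let $\Phi(\zeta)\in\cZ^p$ be the second component of its
solution. The fixed points of $\Phi$ correspond exactly to the solutions for
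$f$ with $(Y,Z)\in\cD^p\times\cZ^p$. By Proposition \ref{prop:mon}, these
solutions have all the integrability claimed.

{\em Step 2. $\Phi$ has exactly one fixed point.} Let $\zeta,\zeta'\in\cZ^p$,
and let $Y'$ be the first component of the solution associated with $\zeta'$.
By monotonicity, (\ref{eq:stab2}) applies with
$\delta_s=|f(s,Y'_s,\zeta_s)-f(s,Y'_s,\zeta'_s)|$ and gives
\begin{equation}\label{eq:phi}
\|\one_{[t,T]}(\Phi(\zeta)-\Phi(\zeta'))\|_{\cH^r}
\le c\,\Big\|\int_t^T\delta_s\,ds\Big\|_r,\quad t\in[0,T].
\end{equation}
The right-hand side is finite by (\ref{eq:gain}). So $\Phi$ maps $\cZ^p$ into
its affine subspace $\Phi(0)+\cH^r$. This subspace is complete for the distance
given by
\[
\|H\|_*=\sup_{t\le T}e^{\beta t}\|\one_{[t,T]}H\|_{\cH^r},\qquad\beta>0,
\]
which is an equivalent norm on $\cH^r$. Let $\zeta,\zeta'\in\Phi(0)+\cH^r$. We
have $\delta\le\lambda|\zeta-\zeta'|$. Splitting the integral in (\ref{eq:phi})
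at $(t+\varepsilon)\wedge T$ and using the Cauchy--Schwarz inequality, we get
\[
\|\Phi(\zeta)-\Phi(\zeta')\|_*
\le c\lambda\big(\sqrt\varepsilon+\sqrt T\,e^{-\beta\varepsilon}\big)
\|\zeta-\zeta'\|_* .
\]
Choosing first $\varepsilon$ small and then $\beta$ large makes $\Phi$ a
contraction.

{\em Step 3. Uniqueness.} Let $(Y,Z,K)$ be the solution just found, and let
$(Y',Z',K')$ be any solution with $Y'\in\cD^p$. It suffices to show that
$H=Z-Z'$ belongs to $\cZ^p$. Fix $q\in I_p$ and put
$\tau_k=\inf\{t:\int_0^t|H_s|^2ds\ge k\}\wedge T$. Estimate (\ref{eq:stab1})
with $\delta=\lambda|H|$ and $J=[t\wedge\tau_k,(t+\varepsilon)\wedge\tau_k]$
gives
\[
\|\one_JH\|_{\cH^q}\le c\|Y-Y'\|_{\cS^q}
+c\lambda\sqrt\varepsilon\,\|\one_JH\|_{\cH^q},
\]
and all terms are finite. Take $c\lambda\sqrt\varepsilon\le1/2$, absorb the
last term and let $k\to\infty$. Finitely many intervals of length $\varepsilon$
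cover $[0,T]$, so $H\in\cH^q$. This proves uniqueness for $Y\in\cD^p$. If
$p>1$, the hypotheses also hold for every $p'\in(1,p]$, which gives the
uniqueness stated in (i).
\end{proof}

\begin{remark}
Definition 3.1 of \cite{KRS} lists two integrability classes: $Y\in\cS^{p'}$
for some $p'>1$, and $(Y,Z)\in\cD^1\times\cZ^1$. Part (ii) covers both. For
$p>1$, where (Z) is not assumed, uniqueness has to be understood in the first
class, because it fails in the second. To see this, take $T=d=1$, $\xi=0$,
$V=L=0$ and $f(t,y,z)=z$. Let $\Lambda$ be the stochastic exponential of
$\int_0^\cdot(1-s)^{-1}dB_s$ on $[0,1)$. It is a positive martingale that tends
to $0$ at time $1$, and $\sup_t\Lambda_t\in L^q$ for $q<1$. The process
$Y_t=(1-t)\Lambda_t=E(\int_t^1\Lambda_s\,ds\,|\,\FF_t)$ is of class (D) and
satisfies $dY=-\Lambda\,dt+\Lambda\,dB$. So both $(Y,\Lambda,0)$ and $(0,0,0)$
are solutions in the second class.
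\end{remark}

\section{Appendix. Submartingales with regulated trajectories}

The first lemma is a form of Tanaka's formula (compare \cite{GIOQ}). As in the
Appendix of \cite{KRS}, we reduce it to the c\`adl\`ag case by taking right
limits.

\begin{lemma}\label{lem:tanaka}
Let $D=D_0+R+\int H\,dB$ with $R\in\cV$ and $H\in\cH$. Then $H=0$ on $\{D=0\}$,
$dt\otimes P$-a.e. If $A,W\in\cV^+$ and $dR[D]\ge dA-dW$, then $D^++W$ is a
local submartingale with integrand $\one_{\{D>0\}}H$ and increasing part at
least $A$.
\end{lemma}
\begin{proof}
The c\`adl\`ag semimartingale $(D_{t+})$ has absolutely summable jumps. The
Tanaka--Meyer formula \cite[Chapter IV, Section 7]{Pr} for it therefore reads
\[
(D_{t+})^+=(D_{0+})^++\int_0^t\one_{\{D_s>0\}}(dR^c_s+H_s\,dB_s)
+\sum_{0<s\le t}\big((D_{s+})^+-(D_{s-})^+\big)+\tfrac12\ell_t .
\]
Here $R^c$ is the continuous part of $R$, and the local time $\ell$ is
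continuous and increasing. Let $j(x,y)=y^+-x^+-\one_{\{x>0\}}(y-x)$, which is
nonnegative by convexity. Adding and subtracting $(D_s)^+$ in each summand, we
obtain
\begin{align*}
D^+_t&=D^+_0+R[D]_t+\int_0^t\one_{\{D_s>0\}}H_s\,dB_s\\
&\quad+\tfrac12\ell_t+\sum_{0<s\le t}j(D_{s-},D_s)
+\sum_{0\le s<t}j(D_s,D_{s+}).
\end{align*}
The second line is increasing in $t$, which proves the second assertion.
Subtracting the same formula for $-D$ shows that the continuous local
martingale $\int\one_{\{D=0\}}H\,dB$ has finite variation. It therefore
vanishes, which proves the first assertion.
\end{proof}

Inequalities of the next type are classical (see \cite{LLP,BPTZ}). As the
martingale part is continuous, there is a short proof for all exponents.

\begin{lemma}\label{lem:sub}
Let $U$ be a local submartingale with increasing part $A$ and integrand $H$.
\begin{enumerate}
\item[\rm(i)] $\|A_T\|_q+\|H\|_{\cH^q}\le c\|U\|_{\cS^q}$ for every $q>0$.
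\item[\rm(ii)] If $U$ is of class {\rm(D)}, then $EA_T<\infty$ and
$U\le E(U_T|\FF_\cdot)$.
\end{enumerate}
In particular, if $p\ge1$ and $U\in\cD^p$, then $A_T\in L^p$ and $H\in\cZ^p$.
\end{lemma}
\begin{proof}
Let $M=\int H\,dB$ and $\tau_k=\inf\{t:\langle M\rangle_t\ge k\}\wedge T$.
Almost surely $\tau_k=T$ for large $k$.

(i) Stopping at $\tau_k$, we may assume that $x=E\langle M\rangle_T^{q/2}$ is
finite. Put $u=E\sup_t|U_t|^q$ and $\rho_t=M_t-\min_{s\le t}M_s$. Since
$M_t-M_s\le U_t-U_s$ for $s\le t$, we have $0\le\rho\le2\sup_t|U_t|$. The
running minimum moves only when $\rho=0$, so It\^o's formula gives
\[
\langle M\rangle_T=\rho_T^2-2\int_0^T\rho_s\,dM_s .
\]
By the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities,
$x\le c(u+\sqrt{ux})$. Hence $x\le cu$. The bound for $A_T$ follows from
$A_T\le2\sup_t|U_t|+|M_T|$ and $E|M_T|^q\le cx$.

(ii) The numbers $EA_{\tau_k}=EU_{\tau_k}-EU_0$ are bounded, so $EA_T<\infty$.
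Then $M$ is of class (D), hence a martingale. Thus
$U_\sigma\le E(U_T|\FF_\sigma)$ for all $\sigma\in\Gamma$, and the optional
section theorem completes the proof.
\end{proof}

\end{document}
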